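\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip\smallskipamount
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{definition}[prop]{Definition}

\begin{document}
\title[The complement of the Richardson orbit]{On the complement of the Richardson orbit for orthogonal and symplectic groups}
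\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A parabolic subgroup $P$ has a dense orbit in the nilradical of its Lie algebra. For general linear groups, Baur and Hille found the irreducible components of the complement of this orbit. We find them for all parabolic subgroups of orthogonal and symplectic groups, in any characteristic other than $2$. We describe the components by rank conditions and compute their codimensions. In type A their number is at most the corank of $P$. This fails in types B, C and D, where we show that the optimal bound is twice the corank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$, with Lie algebra $\frg$. Let $P$ be a parabolic subgroup and $\frn$ the nilradical of its Lie algebra. Richardson~\cite{ri} proved that $\frn$ contains an open $P$-orbit $\cO$, the \emph{Richardson orbit}, and that $G\cdot\cO\cap\frn=\cO$. We are interested in the irreducible components of $Z:=\frn\setminus\cO$.

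For $G=\GL_n$ they were determined by Baur and Hille~\cite{bh}. Their number is smaller than the number of diagonal blocks of a Levi factor. Equivalently, it is at most the corank of $P$, that is, the number of simple roots outside the Levi factor.

The components of codimension one are the hypersurface orbital varieties in $\frn$. In type A their equations were conjectured in~\cite{bs} and established in~\cite{jm}; for recent work on their intersection see~\cite{fj}. Hypersurface orbital varieties of the other classical types are the subject of Perelman's thesis~\cite{pe}. We have not been able to consult it, and we claim no novelty in codimension one.

The description in \cite{bh} rests on a parametrisation by tableaux of the components of the intersection of $\frn$ with a nilpotent orbit. In types B, C and D the corresponding Spaltenstein varieties need not even be equidimensional; see~\cite{li,ww} for cases in which they are. To our knowledge, the components of $Z$ have not been determined in these types. The goal of this article is to do so for every $P$. Exceptional groups and characteristic $2$ are not treated.

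From now on $\operatorname{char}\Bbbk\ne2$. Let $V$ carry a non-degenerate form with $\la v,w\ra=\eps\la w,v\ra$. We take $G=\SO(V)$ if $\eps=1$ and $G=\Sp(V)$ if $\eps=-1$. Then $P$ is the stabiliser of an isotropic flag $0=F_t\subsetneq\dots\subsetneq F_0$, with $t\ge1$ if $P\neq G$. Its \emph{dimension vector} is
\[
d=(m;d_1,\dots,d_t),\qquad m=\dim F_0^\perp/F_0,\qquad d_i=\dim F_{i-1}/F_i .
\]
So the diagonal blocks have sizes $d_t,\dots,d_1,m,d_1,\dots,d_t$. For $\eps=1$ we assume $m\ne2$. Nothing is lost, as $(2;d_1,\dots,d_t)$ and $(0;1,d_1,\dots,d_t)$ give the same group. With this convention the character group of $P$ has rank $t$, and $t$ is the corank of $P$ when $G$ is semisimple.

We write $P(d)$, $\frn(d)$, $\cO(d)$, $Z(d)$ when necessary, and $\lambda(d)$ for the Jordan type of $\cO(d)$; it is recalled in Lemma~\ref{lm:lambda}. Put $d[i]=(m;d_1,\dots,d_i)$. An element $x\in\frn$ induces an element $x[i]\in\frn(d[i])$ on $F_i^\perp/F_i$, which is a central submatrix of $x$.

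\begin{definition}
For $1\le i\le t$ let $r_i^j$ be the rank of the $j$th power of an element of $\cO(d[i])$. Let $s(i)\ge0$ be the $d_i$th part of $\lambda(d[i-1])$. We set
\[
X_i^j:=\{x\in\frn\mid x[i-1]\in\cO(d[i-1]),\ \rk x[i]^j<r_i^j\}.
\]
\end{definition}

Next we define the parameter sets. All congruences are modulo $2$. A positive integer $a$ is \emph{critical} if
\[
a\not\equiv m\quad\text{and}\quad \eps(a-m)>0 .
\]
An index $i$ is \emph{collapsing} if $d_i$ is critical and differs from $d_1,\dots,d_{i-1}$. Let
\[
D(d):=\{d_1,\dots,d_t\}\cup\{m-\eps\},
\]
where $m-\eps$ is not added if $m=0$. Note that $m-\eps$ is not critical. Two distinct elements of $D(d)$ are \emph{neighbours} if no element of $D(d)$ lies strictly between them.

\begin{definition}\label{def:Lambda}
Let $\Gamma(d)$ be the set of pairs $(i,b)$ such that $i$ is collapsing and, with $a=d_i$, one of the following holds:
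\begin{itemize}
\item[(I)] $b$ is a neighbour of $a$ in $D(d[i])$ and $b\equiv a$;
\item[(II)] $b$ is a neighbour of $a$ in $D(d[i])$ and $b\not\equiv a$;
\item[(III)] $b=a\ge3$ and $D(d[i-1])$ does not meet $[a-2,a+2]$.
\end{itemize}
To such a pair we attach an interval of integers and a number:
\[
\begin{array}{c|l|c}
\text{kind}& I(i,b)& c(i,b)\\ \hline
\mathrm{I}&\text{from $a$ to $b$, both ends excluded}&|a-b|\\
\mathrm{II}&\text{from $a$ to $b$, both ends included}&|a-b|+1\\
\mathrm{III}&[a-2,a+2]&3
\end{array}
\]
Finally,
\[
\Lambda(d):=\{(i,b)\in\Gamma(d)\mid d_j\notin I(i,b)\text{ for all }j>i\}.
\]
\end{definition}

Our candidates for the components are as follows, where $s=s(i)$. If $i$ is not collapsing, put $Z_i:=\overline{X_i^{s+1}}$. For $(i,b)\in\Gamma(d)$ let $Z_{i,b}$ be the closure of
\[
X_i^{s}\ \text{ if }b>d_i,\qquad X_i^{s+2}\ \text{ if }b<d_i,\qquad
X_i^{s+1}\setminus(X_i^s\cup X_i^{s+2})\ \text{ if }b=d_i .
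\]

\begin{theorem}[Theorem~\ref{thm:main}]
For every dimension vector $d$,
\[
Z=\bigcup_{i\text{ not collapsing}}Z_i\ \cup\bigcup_{(i,b)\in\Lambda(d)}Z_{i,b}.
\]
The hypersurface $Z_i$ has two components if $d_i$ is critical and occurs exactly once among $d_1,\dots,d_{i-1}$, and it is irreducible otherwise. The variety $Z_{i,b}$ is irreducible of codimension $c(i,b)\ge2$. The components of the $Z_i$ and the $Z_{i,b}$ with $(i,b)\in\Lambda(d)$ are pairwise distinct, and they are the irreducible components of $Z$.
\end{theorem}

We also find the generic Jordan type on each component $Z_{i,b}$ (Proposition~\ref{prop:defect}), and we obtain the optimal bound for the number of components.

\begin{theorem}[Corollary~\ref{cor:bound}]
The complement $Z$ has at most $2t$ irreducible components. For every $t$ this bound is attained in each of the types B, C and D.
\end{theorem}

\begin{ex}
Let $G=\Sp_{72}$ and $d=(12;4,7,1,9,9)$. The critical numbers are $1,3,\dots,11$, the collapsing indices are $2,3,4$, and $D(d)=\{1,4,7,9,13\}$. We have
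\[
\Gamma(d)=\{(2,4),(2,7),(2,13),(3,4),(4,7),(4,13)\}.
\]
The entry $d_4=9$ lies in $I(2,7)$ and in $I(2,13)$. The other four pairs form $\Lambda(d)$ and give components of codimensions $4,4,2,4$. Together with $Z_1$ and the two components of $Z_5$, we get seven components.
\end{ex}

In Section~\ref{s:rank} we add one pair of outer blocks and find the components created in this step. The main difficulty is to decide which of the old components are contained in new ones. Section~\ref{s:part} provides two tools for this: the generic Jordan types of the candidates, and an exchange of adjacent blocks. The theorems are proved in Section~\ref{s:comp}, and Section~\ref{s:ex} works out some small cases.

\section{Candidates via rank conditions}\label{s:rank}

\subsection{The level of a component}
An element $x\in\frn$ lies in $\cO$ if and only if it has Jordan type $\lambda(d)$. Indeed, nilpotent elements of equal type are conjugate under the full isometry group~\cite[\S1.4]{ja}. So for such an $x$ the orbit $G\cdot x\subseteq\overline{G\cdot\cO}$ has the dimension of $G\cdot\cO$, and $x\in G\cdot\cO\cap\frn=\cO$.

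The map $x\mapsto x[i]$ is linear, surjective and equivariant, so it maps $\cO(d)$ onto $\cO(d[i])$. Hence the preimage of $Z(d[i])$ lies in $Z(d)$. The \emph{level} of a component of $Z(d)$ is the least $i$ for which it is contained in this preimage. A component of level $i$ is the full preimage of a component of $Z(d[j])$, for each $j\ge i$. The components of level $t$ are those which meet the preimage of $\cO(d[t-1])$. To find them we use the following standard fact.

\begin{itemize}
\item[$(*)$] Let a connected group $Q$ act on a variety $X$, and let $X\to Q\cdot y$ be an equivariant morphism to an orbit. The components of $X$ are the sets $Q\cdot Y$, where $Y$ runs through the components of the fibre over $y$, up to the action of the stabiliser of $y$. Moreover $\dim Q\cdot Y=\dim Y+\dim Q\cdot y$.
\end{itemize}

For a nilpotent endomorphism $x$ of $V$, the numbers $c_j(x)=\dim\ker x^j-\dim\ker x^{j-1}$ are the \emph{columns} of $x$. Let $\sigma_r(x)$ be the sum of the sizes of the $r$ largest Jordan blocks. Then
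\begin{equation}\label{eq:sigma}
\sigma_r(x)=\sum_j\min(c_j(x),r)=\dim V-\max_{j\ge0}\,(\dim\ker x^j-jr).
\end{equation}
In particular $\sigma_r$ can only drop under specialisation. We write $\sigma_r(d)$ for its value on $\cO(d)$.

\subsection{A rank formula}
Put $a=d_t$ and $U=F_{t-1}$. Write $V=U\oplus V'\oplus W$, where $U^\perp=U\oplus V'$ and $W$ is isotropic and orthogonal to $V'$. Fix any $y\in\frn(d[t-1])$, viewed as an endomorphism of $V'$, and let $c_1\ge c_2\ge\cdots$ be its columns. The fibre $\cF_y=\{x\in\frn\mid x[t-1]=y\}$ is the affine space of all maps
\[
x(u+v'+w)=(yv'+Aw)+(Bw-A^*v').
\]
Here $A\colon W\to V'$ is arbitrary, $A^*\colon V'\to U$ is given by $\la A^*v',w\ra=\la v',Aw\ra$, and $B\colon W\to U$ is any map for which $\la Bw_1,w_2\ra$ is $(-\eps)$-symmetric.

For $j\ge1$ put
\[
H_j=V'/(\ker y^{j-1}+yV'),\qquad M_j=\ker(H_j\to H_{j+1}).
\]
Then $\dim H_j=c_j$. The form $\la y^{j-1}v_1,v_2\ra$ on $\ker y^j$ induces a non-degenerate form $\omega_j$ on $M_j$. We call $j\ge0$ \emph{paired} if $(-1)^j=\eps$. The form $\omega_j$ is alternating if $j$ is paired and symmetric otherwise.

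Let $\alpha_j\colon W\to H_j$ be induced by $A$. Put $K_j=\ker\alpha_j$ and $K_0=0$, and let
\[
k_j=\dim K_j,\qquad L_j=K_{j+1}/K_j .
\]
For $j\ge1$ the map $\alpha_j$ embeds $L_j$ in $M_j$, and we restrict $\omega_j$ to $L_j$. On $L_0=K_1$ we use the $(-\eps)$-symmetric form
\[
\omega_0(w_1,w_2)=\la Bw_1,w_2\ra+\la v_1,Aw_2\ra,\qquad\text{where } yv_1=Aw_1 .
\]
Let $\rho_j$ be the dimension of the radical of $L_j$. Since $\alpha_1$ and $B$ are arbitrary, any subspaces $L_j\subseteq M_j$ and any $(-\eps)$-symmetric form on $L_0$ can be realised simultaneously, provided that $\sum_{j\ge0}\dim L_j=a$.

\begin{lemma}\label{lm:rank}
For $x\in\cF_y$ and $j\ge1$,
\[
\dim\ker x^j=\dim\ker y^j+k_j+k_{j-1}+\rho_{j-1}.
\]
Moreover, $U\cap x^jV$ has dimension $a-k_{j-1}-\rho_{j-1}$.
\end{lemma}

\begin{proof}
Define $\phi\colon V\to V'$ by $\phi(u+v'+w)=yv'+Aw$. Then $x^jv-y^{j-1}\phi(v)\in U$ for all $v$. Let $N=\{v\mid x^jv\in U\}$. The projection to $W$ maps $N$ onto $K_j$ with kernel $U\oplus\ker y^j$. Thus $\dim N=a+\dim\ker y^j+k_j$, and the first claim follows from the second.

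On $\ker y^j$ we have $x^j=-A^*y^{j-1}$, and $y^{j-1}\ker y^j=(\ker y^{j-1}+yV')^\perp$ in $V'$. So, identifying $U$ with $W^*$, the space $x^j(U\oplus\ker y^j)$ is the annihilator of $K_j$. It has dimension $a-k_j$. The induced map $K_j\to K_j^*$ is given by the form $\la x^jv_1,v_2\ra$ on $N$. For $j=1$ this is $\omega_0$. For $j\ge2$ it is $-\la y^{j-2}\phi(v_1),\phi(v_2)\ra$, the pull-back of $-\omega_{j-1}$ from $L_{j-1}$. In both cases its rank is $k_j-k_{j-1}-\rho_{j-1}$. Adding $a-k_j$ gives $\dim x^jN$.
\end{proof}

Put $c_0=\infty$ and define $s$, $p$, $q$ by
\[
q:=c_s\ \ge\ a\ >\ c_{s+1}=:p .
\]
So $s$ is the $a$th part of the Jordan type of $y$. Let $\gamma(y)=1$ if $s$ is paired and $a-p$ is odd, and $\gamma(y)=0$ otherwise. Positive paired parts have even multiplicity, so $\gamma(y)$ is the parity of the number of paired parts among the first $a$ parts (zeros included). That is,
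\begin{equation}\label{eq:gamma}
\gamma(y)\equiv\sigma_a(y)+a\ \text{ if }\eps=1,\qquad \gamma(y)\equiv\sigma_a(y)\ \text{ if }\eps=-1 .
\end{equation}
We call $x\in\cF_y$ \emph{general} if
\[
\text{(G1) } k_s=0,\qquad \text{(G2) } \alpha_{s+1}\text{ is surjective},\qquad \text{(G3) }\rho_s=\gamma(y).
\]
Let $\Omega\subseteq\cF_y$ be the open set defined by (G1) and (G2). On $\Omega$ we have $\dim L_s=a-p$ and hence $\rho_s\ge\gamma(y)$.

The Jordan types in the next two lemmas are well known, see~\cite{he,ke} and, for positive characteristic,~\cite{bg}. We need in addition the exact locus where they are attained.

\begin{lemma}\label{lm:general}
The general elements form a dense open subset of $\cF_y$. Their columns are those of $y$ together with $a+\gamma(y)$ and $a-\gamma(y)$. For arbitrary $x\in\cF_y$, call $x^j$ defective if its rank is smaller than for a general element. Then:
\begin{itemize}
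\item[(a)] (G1) fails if and only if $x^s$ is defective;
\item[(b)] (G2) fails if and only if $x^{s+2}$ is defective;
\item[(c)] if $x\in\Omega$ or $\gamma(y)=0$, then $x$ is general if and only if $x^{s+1}$ is not defective.
\end{itemize}
\end{lemma}

\begin{proof}
We always have $k_j\ge\max(0,a-c_j)$. Condition (G1) implies $K_j=0$ for $j\le s$. Condition (G2) implies $k_j=a-c_j$ and $L_j=M_j$, hence $\rho_j=0$, for $j>s$. The columns and (a)--(c) can now be read off from Lemma~\ref{lm:rank}, and openness follows. General elements exist because $L_s$ can be prescribed, and $a-p\le\dim M_s$ if $s\ge1$.
\end{proof}

By \eqref{eq:sigma}, a general element of $\cF_y$ satisfies
\begin{equation}\label{eq:step}
\sigma_r(x)=\sigma_r(y)+2\min(a,r)\quad(r\ne a),\qquad \sigma_a(x)=\sigma_a(y)+2a-\gamma(y).
\end{equation}

\begin{lemma}\label{lm:lambda}
Let $y\in\cO(d[t-1])$. Then $\cO(d)\cap\cF_y$ is the set of general elements, and $\gamma(y)=1$ if and only if $t$ is collapsing. The columns of $\lambda(d)$ are $m$, the numbers $d_i+1,d_i-1$ for collapsing $i$, and the numbers $d_i,d_i$ for all other $i$.
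\end{lemma}

\begin{proof}
The non-empty open set $\cO(d)\cap\cF_y$ contains a general element. So general elements have type $\lambda(d)$, and by Lemma~\ref{lm:general} no others do. By induction on $t$, the number $\sigma_a(y)-\min(m,a)$ is odd exactly when $a$ is critical and occurs among $d_1,\dots,d_{t-1}$. Also, $a$ is critical exactly when $\min(m,a)+a$ is odd (for $\eps=1$), respectively when $\min(m,a)$ is odd (for $\eps=-1$). Now apply \eqref{eq:gamma} and Lemma~\ref{lm:general}.
\end{proof}

\begin{lemma}\label{lm:Delta}
Assume $q>a$, and let $\Delta\subseteq\Omega$ be the set where (G3) fails.
\begin{itemize}
\item[(a)] Let $\gamma(y)=0$. Then $\Delta$ has two components if $(p,q)=(a-1,a+1)$, and is irreducible otherwise.
\item[(b)] Let $\gamma(y)=1$. Then $\Delta\neq\emptyset$ if and only if $p+3\le a\le q-3$. In this case $\Delta$ is irreducible of codimension $3$, and generically $\rho_s=3$ on it.
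\end{itemize}
\end{lemma}

\begin{proof}
Put $l=a-p$ and $e=1+2\gamma(y)$, so that $\Delta$ is given by $\rho_s\ge e$.

Let $s=0$. Over the irreducible set of those $A$ which satisfy (G2), the spaces $K_1$ form a vector bundle of rank $l$, and $B\mapsto\omega_0$ is an affine-linear surjection onto the $(-\eps)$-symmetric forms on $K_1$. The symmetric or alternating forms of bounded rank are an irreducible variety. For odd $l\ge3$, the alternating forms of corank at least $3$ have codimension $3$. This gives both claims.

Let $s\ge1$ and $g=\dim M_s=q-p>l$. The map $x\mapsto L_s$ makes $\Omega$ a locally trivial bundle over the Grassmannian of $l$-subspaces of $M_s$. Its fibres are irreducible: given $L_s$, the image of $\alpha_s$ is determined by a complement of $M_s/L_s$ in $H_s/L_s$. The subspaces $L$ with radical of dimension at least $e$ are the image of
\[
\{(E,L)\mid \dim E=e,\ E\subseteq L\subseteq E^\perp\},
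\]
which is a Grassmann bundle over the variety of isotropic $e$-subspaces of $M_s$. In (a) the base is irreducible unless $M_s$ is a plane. Then $l=1$, so the plane is orthogonal and has two isotropic lines. In (b) the space $M_s$ is symplectic. The bundle is non-empty exactly when $3\le l\le g-3$, and it is then irreducible of dimension
\[
3(g-3)-3+(l-3)(g-3-l)=l(g-l)-3 .
\]
As $l-3$ is even, $E$ is generically the radical of $L$. So the image has the same dimension.
\end{proof}

\subsection{Non-collapsing indices}
The polynomial in the next lemma is a coefficient of a corner minor of the resolvent. It is a variant of the minors of Benlolo and Sanderson~\cite{bs}.

\begin{lemma}\label{lm:H}
If $t$ is not collapsing, then
\[
\cH:=\{x\in\frn\mid\sigma_a(x)<\sigma_a(d)\}
\]
is the zero set of a single polynomial. It lies in $Z$, and $\cH\cap\cF_y=Z\cap\cF_y$ for $y\in\cO(d[t-1])$.
\end{lemma}

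\begin{proof}
Let $R(x)=(z^{-1}-x)^{-1}=\sum_{j\ge0}z^{j+1}x^j$. Let $\Theta(x)\in\operatorname{End}(\bigwedge^aV)$ be the coefficient of $z^{\sigma_a(d)}$ in $\bigwedge^aR(x)$. It depends polynomially on $x$.

For a single Jordan block of size $l$, Jacobi's formula for the minors of an inverse matrix shows that all minors of $R$ have degree at most $l$ in $z$. Among the entries of $R$, only the corner entry has degree $l$. Now take a Jordan basis of $x\in\frn$. There are at least $a$ blocks, since $xU=0$. A non-zero $a\times a$ minor of $R(x)$ is, up to sign, a product of minors from at most $a$ blocks. So its degree is at most $\sigma_a(x)$, and the corner entries of the $a$ largest blocks attain this bound. Hence $\cH=\{\Theta=0\}$.

Let $x\in\cO$ and $s=s(t)$. Exactly $a$ Jordan blocks of $x$ have size at least $s+2$, so only one minor contributes to $\Theta(x)$. Therefore $\Theta(x)$ factors through a map $\bigwedge^a(V/S^\perp)\to\bigwedge^aS$, where
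\[
S=\ker x\cap x^{s+1}V,\qquad S^\perp=xV+\ker x^{s+1}.
\]
We have $\dim S=a$, and $U\subseteq S$ by the last statement of Lemma~\ref{lm:rank}. Thus $S=U$. So $\Theta$ maps $\cO$, and hence all of $\frn$, into the line $\operatorname{Hom}(\bigwedge^a(V/U^\perp),\bigwedge^aU)$. This proves the first claim.

Clearly $\cH\subseteq Z$. For elements of $\cO$ and $r=a$, the maximum in \eqref{eq:sigma} is attained at $j=s+1$. If $x\in Z\cap\cF_y$, then $x^{s+1}$ is defective by Lemma~\ref{lm:general}(c), and so $x\in\cH$.
\end{proof}

\begin{prop}\label{prop:noncoll}
Assume that $t$ is not collapsing. Then the components of level $t$ are hypersurfaces contained in $\cH$, and their union is $Z_t$. For $y\in\cO(d[t-1])$, the set $Z\cap\cF_y$ has two components if $(p,q)=(a-1,a+1)$, and is irreducible otherwise.
\end{prop}

\begin{proof}
The first statement follows from Lemmas~\ref{lm:H} and~\ref{lm:general}(c). If $q=a$, then (G1) implies (G2) and (G3), so $Z\cap\cF_y$ is the irreducible hypersurface $\det\alpha_s=0$. If $q>a$, then (G1) and (G2) fail only in codimension at least $2$. So the hypersurface $Z\cap\cF_y$ is the closure of $\Delta$, and Lemma~\ref{lm:Delta}(a) applies.
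\end{proof}

\subsection{Collapsing indices}
In this subsection $t$ is collapsing and $y\in\cO(d[t-1])$. Thus $s$ is paired and $p<a<q$. We have $p\equiv m$, and $q\equiv m$ if $q$ is finite. The set $Z\cap\cF_y$ is the union of the following irreducible varieties. The first two are the loci where a linear map does not have maximal rank.
\[
\begin{array}{c|l|l|c}
&\text{definition}&\text{present if and only if}&\text{codimension}\\ \hline
Y^+&\text{(G1) fails}&q<\infty&q-a+1\\
Y^-&\text{(G2) fails}&p>0&a-p+1\\
Y^0&\text{closure of }\Delta&p+3\le a\le q-3&3
\end{array}
\]

\begin{lemma}\label{lm:types}
The columns of a generic element of $Y^0$ arise from those of $\lambda(d)$ on replacing $(a+1,a-1)$ by $(a+3,a-3)$. For $Y^+$, respectively $Y^-$, let $\nu$ be the number of columns of $y$ of length $q$, respectively $p$. Then the replacements are as follows, with exponents denoting repetition.
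\[
\begin{array}{l|l|l}
& Y^+:\ (q^\nu,a+1)\text{ becomes}&Y^-:\ (a-1,p^\nu)\text{ becomes}\\ \hline
\nu=1&(q+1,a)&(a,p-1)\\
\nu\ge3\text{ odd}&(q+1,q+1,q^{\nu-2},a-1)&(a+1,p^{\nu-2},p-1,p-1)\\
\nu\text{ even}&(q+2,q^{\nu-1},a-1)&(a+1,p^{\nu-1},p-2)
\end{array}
\]
None of $Y^+,Y^-,Y^0$ is contained in another.
\end{lemma}

\begin{proof}
Let $\theta_j$ be the amount by which $\dim\ker x^j$ exceeds its value on $\cO(d)$. We compute it by Lemma~\ref{lm:rank}. Generically on $Y^0$ we get $\theta_{s+1}=2$, and $\theta_j=0$ for all other $j$.

For $Y^+$ put $h=s-\nu$, so that $H_j=H_s$ for $h<j\le s$. The least possible values of the $k_j$ on $Y^+$ are
\[
k_j=0\ \ (j\le h),\qquad k_j=1\ \ (h<j\le s),\qquad k_j=a-c_j\ \ (j>s).
\]
They are attained simultaneously, hence generically. Then $L_h$ is an arbitrary line, $L_s$ is an arbitrary subspace of even dimension $a-p-1$, and every other $L_j$ is $0$ or $M_j$. So generically all $\rho_j$ vanish, except that $\rho_h=1$ if $h$ is paired, that is, if $\nu$ is even. The non-zero $\theta_j$ are $\theta_{h+1}=1+\rho_h$ and $\theta_j=2$ for $h+1<j\le s$.

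For $Y^-$ put $h=s+\nu$. In the same way, generically
\[
k_j=0\ \ (j\le s),\qquad k_j=a-p+1\ \ (s<j\le h),\qquad k_j=a-c_j\ \ (j>h).
\]
Now $L_s$ has even dimension $a-p+1$ and $L_h$ is a hyperplane of $M_h$. Again all $\rho_j$ vanish generically, except that $\rho_h=1$ for even $\nu$. The non-zero $\theta_j$ are $\theta_j=2$ for $s+1<j\le h$ and $\theta_{h+1}=1+\rho_h$.

The $j$th column changes by $\theta_j-\theta_{j-1}$, which gives the table. Among $x^s,x^{s+1},x^{s+2}$, only the first is defective for generic $x\in Y^+$, only the second for $Y^0$, and only the third for $Y^-$. So there are no inclusions.
\end{proof}

For a pair $(i,b)$ of kind II, let $b'$ be the integer next to $b$ on the side away from $d_i$. It is critical, or else it is the element $m-\eps$ of $D(d)$.

\begin{prop}\label{prop:coll}
If $t$ is collapsing, the components of level $t$ are the $Z_{t,b}$ with $(t,b)\in\Gamma(d)$. They are distinct and have codimension $c(t,b)$. The variety $Z_{t,b}$ is the closure of $P\cdot Y^+$, $P\cdot Y^-$ or $P\cdot Y^0$, according as $b>a$, $b<a$ or $b=a$. For kind I we have $\nu=1$. For kind II we have $\nu\ge2$, and $\nu$ is odd if and only if $b'\in D(d)$.
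\end{prop}

\begin{proof}
By Lemma~\ref{lm:general}, the sets $Y^\pm$ and $\Delta$ are given by the rank conditions in the definition of $Z_{t,b}$. So they are stable under the stabiliser of $y$. By $(*)$ and Lemma~\ref{lm:types}, those of $Y^+,Y^-,Y^0$ which are present correspond bijectively to the components of level $t$. It remains to express $p$, $q$ and $\nu$ in terms of $D'=D(d[t-1])$. Note that $a\notin D'$.

By Lemma~\ref{lm:lambda}, each $b\in D'$ contributes an even number of columns of length $b$ to $y$, and this number is positive if $b\equiv m$. In addition, a critical $b$ contributes the columns $b+1$ and $b-1$, and $m-\eps$ contributes the column $m$, which is one step closer to $a$. All columns contributed by $b$ lie on the same side of $a$ as $b$.

Hence $Y^+$ is present exactly when $a$ has an upper neighbour, and $Y^-$ exactly when it has a lower neighbour. Let $b$ be a neighbour. If $b\equiv a$, then $b$ is critical or equal to $m-\eps$. So $q=b-1$, respectively $p=b+1$, and $\nu=1$. If $b\not\equiv a$, then $q=b$, respectively $p=b$, and the only other element which can contribute a column of this length is $b'$. This gives $\nu$ and the codimensions. It also shows that $p+3\le a\le q-3$ is equivalent to (III).
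\end{proof}

\section{Candidates via partitions}\label{s:part}

\subsection{Defects}
For an irreducible closed subset $Y\subseteq\frn(d)$ with generic element $x$, we define the \emph{defect}
\[
\delta_Y(r):=\sigma_r(d)-\sigma_r(x)\ \ge0 .
\]
It determines the generic Jordan type on $Y$. If $Y_1\subseteq Y_2$, then $\delta_{Y_1}\ge\delta_{Y_2}$.

\begin{lemma}\label{lm:prop}
Let $Y\subseteq\frn(d)$ be the preimage of an irreducible closed set $Y'\subseteq\frn(d[t-1])$. Then $\delta_Y(r)=\delta_{Y'}(r)$, unless $r=d_t$ and $\delta_{Y'}(r)$ is odd. In that case $\delta_Y(r)=\delta_{Y'}(r)-1$ if $t$ is collapsing, and $\delta_Y(r)=\delta_{Y'}(r)+1$ otherwise.
\end{lemma}

\begin{proof}
The generic type on $Y$ is the type of a general element of $\cF_y$, for generic $y\in Y'$. By \eqref{eq:gamma}, $\gamma(y)$ differs from the value of $\gamma$ on $\cO(d[t-1])$ exactly when $\delta_{Y'}(d_t)$ is odd. Now use \eqref{eq:step} and Lemma~\ref{lm:lambda}.
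\end{proof}

\begin{prop}\label{prop:defect}
Let $(i,b)\in\Lambda(d)$. The non-zero values of the defect of $Z_{i,b}$ are:
\begin{itemize}
\item[(I)] $1$ on $I(i,b)$;
\item[(II)] $1$ at $d_i$, $2$ on the rest of $I(i,b)$, and $1$ at $b'$ provided $b'\notin D(d)$;
\item[(III)] $1,2,2,2,1$ on $I(i,b)$.
\end{itemize}
\end{prop}

\begin{proof}
For $t=i$, insert the columns from Lemma~\ref{lm:types} into \eqref{eq:sigma} and use Proposition~\ref{prop:coll}. For $t>i$ use induction and Lemma~\ref{lm:prop}. Since $d_t\notin I(i,b)$, the defect can only change if $d_t=b'\notin D(d[t-1])$. Then $t$ is collapsing, so the value at $b'$ drops to $0$, as claimed.
\end{proof}

We will also use the coarser invariant
\[
J(Y):=\{r\mid r\equiv m,\ \delta_Y(r)>0\}.
\]
By Lemma~\ref{lm:types},
\begin{equation}\label{eq:J}
\begin{gathered}
J(Y^+)=\{a+1,a+3,\dots,q\},\qquad J(Y^-)=\{p,p+2,\dots,a-1\},\\
J(Y^0)=\{a-1,a+1\}.
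\end{gathered}
\end{equation}
In Lemma~\ref{lm:prop} we have $J(Y)=J(Y')$ whenever $d_t$ is critical.

\subsection{Exchanging two blocks}
Assume $d_i\ne d_{i+1}$, and let $\hat d$ arise from $d$ by exchanging these two entries. For $x\in\frn(d)$, let $\xi(x)$ be the endomorphism induced on $F_{i-1}/F_{i+1}$. It amounts to a $d_{i+1}\times d_i$ block of $x$. Let $\frn^\circ(d)$ be the open set where this block has maximal rank. Its complement has codimension $|d_i-d_{i+1}|+1\ge2$. The next lemma is an elementary version of the flops between cotangent bundles of flag varieties used by Namikawa~\cite{na}.

\begin{lemma}\label{lm:swap}
There is a bijection $Y\mapsto\hat Y$ from the components of $Z(d)$ meeting $\frn^\circ(d)$ to the components of $Z(\hat d)$ meeting $\frn^\circ(\hat d)$. It preserves the codimension, the defect, and the closure of the image in $\frn(d[i-1])$.
\end{lemma}

\begin{proof}
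Fix $\xi_0\in\xi(\frn^\circ(d))$. Then $F_i/F_{i+1}$ is either the image or the kernel of $\xi_0$. Replacing it by the other one gives a flag with dimension vector $\hat d$, which we use to define $P(\hat d)$. The equation $\xi(x)=\xi_0$ defines the same affine space $\mathcal A$ in $\frn(d)$ and in $\frn(\hat d)$. The stabiliser $S$ of $\xi_0$ is the same in $P(d)$ and in $P(\hat d)$. By Lemma~\ref{lm:lambda} we have $\lambda(d)=\lambda(\hat d)$, and therefore $Z(d)\cap\mathcal A=Z(\hat d)\cap\mathcal A$.

Both $\xi(\frn^\circ(d))$ and $\xi(\frn^\circ(\hat d))$ are single orbits. By $(*)$, both sets of components correspond to the $S$-orbits of components $Y_0$ of $Z(d)\cap\mathcal A$. The codimension and the generic Jordan type can be read off from $Y_0\subseteq\mathcal A$. The same holds for the closure of the image in $\frn(d[i-1])$, because both groups act on that space through $P(d[i-1])$.
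\end{proof}

\section{The irreducible components of $Z$}\label{s:comp}

We begin with codimension one. Let $o(d)$ be the number of critical integers which occur exactly once among $d_1,\dots,d_t$.

\begin{prop}\label{prop:hyp}
The number $\eta(d)$ of components of $Z$ of codimension one is $t-o(d)$.
\end{prop}

\begin{proof}
The equations of these components are semi-invariants of $P$. Their characters are independent, since a $P$-invariant rational function on $\frn$ is constant (this argument is standard, cf.~\cite{sk}). So $\eta(d)\le t$. The difference $\eta(d[i])-\eta(d[i-1])$ is the number of hypersurface components of level $i$. By Propositions~\ref{prop:noncoll} and~\ref{prop:coll}, it is zero if $i$ is collapsing and positive otherwise. This proves the claim if no $d_i$ is critical.

By Lemma~\ref{lm:swap}, $\eta(d)$ does not depend on the order of the $d_i$. So we may put the non-critical entries first, and equal critical entries next to each other. It suffices to show that the successive occurrences of a critical number $a$ contribute $0,2,1,1,\dots$ hypersurfaces. We may assume that the occurrence in question is $d_t$. Let $y\in\cO(d[t-1])$.

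The first occurrence is collapsing. At the second we have $(p,q)=(a-1,a+1)$, so $Z\cap\cF_y$ has two components. The determinant of the block $F_{t-2}/F_{t-1}\to F_{t-1}$ of $x$ defines a $P$-stable hypersurface. It lies in $Z$ and meets $\cF_y$ in an irreducible hypersurface. So the stabiliser of $y$ does not exchange the two components, and $(*)$ gives two components of level $t$. At each later occurrence $q=a$, and there is exactly one.
\end{proof}

Every component of codimension at least two is some $Z_{i,b}$ with $(i,b)\in\Gamma(d)$, where $i$ is its level. We now decide which pairs occur.

\begin{prop}\label{prop:survive}
Let $(i,b)\in\Gamma(d)$. Then $Z_{i,b}$ is a component of $Z$ if and only if $(i,b)\in\Lambda(d)$.
\end{prop}

\begin{proof}
We use induction on $t$, for all dimension vectors at once. The case $i=t$ is Proposition~\ref{prop:coll}, so let $i<t$. Write
\[
d'=d[t-1],\qquad a=d_i,\qquad e=d_t,\qquad I=I(i,b).
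\]
The variety $Y=Z_{i,b}(d)$ is the preimage of $Y'=Z_{i,b}(d')$. If $(i,b)\notin\Lambda(d')$, then $Y'$ is not a component, and neither is $Y$. So assume $(i,b)\in\Lambda(d')$. Then $Y'$ is a component of $Z(d')$. Hence $Y$ is a component of $Z$ unless it lies in a component of level $t$. We must show that $Y$ is a component if and only if $e\notin I$.

\emph{Case 1: $t$ is not collapsing.} Then $e=b'\notin D(d')$ is impossible. By Proposition~\ref{prop:defect} and Lemma~\ref{lm:prop}, we have $\delta_Y(e)>0$ if and only if $e\in I$. In other words, $Y$ lies in the hypersurface $\cH$ of Lemma~\ref{lm:H} if and only if $e\in I$. If $Y\subseteq\cH$, then $Y$ is not a component, as it has codimension at least $2$ and $\cH\subseteq Z$. If $Y\not\subseteq\cH$, then $Y$ is a component, as $\cH$ contains all components of level $t$.

\emph{Case 2: $t$ is collapsing and $e\notin I$.} Suppose $Y\subseteq Z_{t,b_1}$. Proposition~\ref{prop:defect} applies to both varieties. Since $e\in D(d)\setminus I$, we have $\delta_Y(e)=0$. So the defect of $Z_{t,b_1}$ vanishes at $e$, and $(t,b_1)$ is of kind I. Let $r$ be the integer next to $e$ in the direction of $b_1$. Then
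\[
r\equiv m,\qquad r\notin D(d),\qquad \delta_Y(r)>0 .
\]
As $b'\not\equiv m$ in kind II, it follows that $r\in I$. So $r$ is an end of $I$, and $e$ is an adjacent integer outside $I$. If $(i,b)$ is of kind I, this gives $e\in\{a,b\}\subseteq D(d')$. For kind II it gives $r\in\{a,b\}\subseteq D(d)$. For kind III it gives $r=a\pm2\not\equiv m$. Each of these is a contradiction, so $Y$ is a component.

\emph{Case 3: $t$ is collapsing and $e\in I$.} Suppose that $Y$ is a component. We have $d_{t-1}\ne e$; let $\hat d$ arise by exchanging the last two entries. Being a union of fibres $\cF_y$, the variety $Y$ meets $\frn^\circ(d)$. So Lemma~\ref{lm:swap} gives a component $\hat Y$ of $Z(\hat d)$.

Assume first that $i\le t-2$. The image of $\hat Y$ in $\frn(d[t-2])$ lies in $Z_{i,b}(d[t-2])$. So $\hat Y$ is contained in the irreducible subset $Z_{i,b}(\hat d)$ of $Z(\hat d)$, and is equal to it. Then $Z_{i,b}(\hat d[t-1])$ is a component of $Z(\hat d[t-1])$. Since $\hat d_{t-1}=e\in I$, this contradicts the induction hypothesis.

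Now let $i=t-1$. Let $p<a<q$ be the column lengths of $\lambda(d[t-2])$ nearest to $a$, allowing $p=0$ and $q=\infty$. Since $e\in I$ and $e\equiv a$, we have $p<e<q$. We treat $e>a$; the argument for $e<a$ is its mirror image, with $p,Y^-$ and $q,Y^+$ interchanged. There are two possibilities:
\begin{itemize}
\item[(A)] $b>a$, and $J(Y)=\{a+1,a+3,\dots,q\}$;
\item[(B)] $b=a$, $e=a+2$, $p\le a-3$, and $J(Y)=\{a-1,a+1\}$.
\end{itemize}
Like $Y$, the component $\hat Y$ dominates $\frn(d[t-2])$. So it has level $t-1$ or $t$. Both indices are collapsing for $\hat d$. At level $t-1$ the entry $e$ lies between the columns $p$ and $q$. At level $t$ the entry $a$ lies between the columns $p$ and $e-1$. By Proposition~\ref{prop:coll} and \eqref{eq:J}, the set $J(Y)=J(\hat Y)$ is therefore one of
\[
\begin{array}{lll}
\{e+1,\dots,q\},&\{p,\dots,e-1\},&\{e-1,e+1\}\ \text{ (only if $e\le q-3$)},\\[2pt]
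\{a+1,\dots,e-1\},&\{p,\dots,a-1\},&\{a-1,a+1\}\ \text{ (only if $a\le e-4$)}.
\end{array}
\]
In (A), $J(Y)$ contains $e-1$ and $e+1$, so it must be the third set. But that set does not contain $q\ge e+3$. In (B), $J(Y)$ contains $a-1$ and $a+1$ and the last set is not available, so it must be the second set. But that set contains $p\le a-3$. Hence $Y$ is not a component.
\end{proof}

\begin{thm}\label{thm:main}
The irreducible components of $Z$, each listed once, are:
\begin{itemize}
\item[(a)] for each non-collapsing $i$, the components of the hypersurface $Z_i$; there are two if $d_i$ is critical and occurs exactly once among $d_1,\dots,d_{i-1}$, and one otherwise;
\item[(b)] the varieties $Z_{i,b}$ with $(i,b)\in\Lambda(d)$, of codimension $c(i,b)$.
\end{itemize}
\end{thm}

\begin{proof}
We sort the components by their level $i$. If $i$ is not collapsing, Proposition~\ref{prop:noncoll} for $d[i]$ shows that they are the components of $Z_i$. By Proposition~\ref{prop:hyp} their number is $1+o(d[i-1])-o(d[i])$, which is as stated. If $i$ is collapsing, apply Proposition~\ref{prop:coll} to $d[i]$, and then Proposition~\ref{prop:survive}.
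\end{proof}

\begin{cor}\label{cor:bound}
The number of irreducible components of $Z$ is
\[
t-o(d)+|\Lambda(d)|\ \le\ t+|D(d)|-1\ \le\ 2t .
\]
For every $t\ge1$ the value $2t$ is attained in each of the types B, C and D.
\end{cor}

\begin{proof}
If $(i,b)\in\Lambda(d)$ is of kind III, then $d_i$ is critical and occurs only once. So there are at most $o(d)$ such pairs. If it is of kind I or II, then $d_i$ and $b$ are still neighbours in $D(d)$. The set $\{d_i,b\}$ determines $(i,b)$, because $b\in D(d[i-1])$ and $d_i\notin D(d[i-1])$. So there are at most $|D(d)|-1$ such pairs.

For sharpness take $d_i=m-\eps+4\eps i$, with $m=1$ in type B, $m=4t+2$ in type C and $m=4$ in type D. All indices are collapsing, all $d_i$ are at least $3$, and neighbours in $D(d)$ have distance $4$. Thus $\Lambda(d)$ has $t$ elements of kind I and $t$ elements of kind III.
\end{proof}

There are $2t+1$ diagonal blocks if $m>0$. If $m=0$ there are $2t$, and then $|D(d)|\le t$. So of the two equivalent forms of the bound in~\cite{bh}, one holds for all classical groups: $Z$ has fewer components than the Levi factor has diagonal blocks. The form in terms of the corank does not.

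\section{Applications in small rank}\label{s:ex}

\noindent
A) Let $G=\Sp_{m+2}$ with $m\ge2$, and $d=(m;1)$. Here $\frn$ is a Heisenberg algebra and $\Lambda(d)=\{(1,m+1)\}$. The only component has codimension $m$; it is the centre of $\frn$. This line lies in the closure of the minimal nilpotent orbit, which has dimension $m+2$. So, in contrast to type A, a component of $Z$ can have less than half the dimension of the nilpotent orbit of its generic element.

\noindent
B) Let $G=\SO_9$ and $d=(1;4)$. An element of $\frn$ consists of a linear form $A$ and an alternating form $B$ on $\Bbbk^4$. We have $\Lambda(d)=\{(1,0),(1,4)\}$. The component $Z_{1,0}=\{A=0\}$ has codimension $4$. The component $Z_{1,4}$ is the closure of the set where $A\ne0$ and $B$ vanishes on $\ker A$; it has codimension $3$. Thus $Z$ can be reducible for a maximal parabolic subgroup.

\noindent
C) Let $G=\Sp_6$ and $d=(2;1,1)$, so that $\lambda(d)=(4,2)$. Write $V$ as the orthogonal sum of a plane $V_0$ and two planes with bases $u_i,w_i$, where $\la u_i,w_i\ra=1$, $F_1=\Bbbk u_2$ and $F_0=\Bbbk u_1+\Bbbk u_2$. For $x\in\frn$ define $v_1,v_2\in V_0$ and $\beta,\xi\in\Bbbk$ by
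\[
xw_1\in v_1+\beta u_1+F_1,\qquad xw_2\in\xi w_1+v_2+F_0 .
\]
Then $\la x^3w_2,w_2\ra=-\xi\,(\xi\beta+2\la v_1,v_2\ra)$, and the two factors define the components of $Z_2$. Since $\Lambda(d)=\{(1,3)\}$, we get
\[
Z=\{\xi=0\}\ \cup\ \{\xi\beta+2\la v_1,v_2\ra=0\}\ \cup\ \{v_1=0\}.
\]
The last component has codimension $2$ and generic Jordan type $(4,1,1)$.

\noindent
D) Let $G=\SO_6$. For $d=(0;1,2)$ the set $\Lambda(d)$ is empty, and $Z$ is an irreducible hypersurface. For $d=(0;2,1)$ we have $\Lambda(d)=\{(2,2)\}$, and there is a second component, of codimension $2$. Under $\mathfrak{so}_6\cong\mathfrak{sl}_4$ these cases correspond to the block sizes $(1,2,1)$ and $(1,1,2)$, and the answers agree with~\cite{bh}.

\end{document}
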